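# Timing-Independence of Distributed Automata: Decidability and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributed automaton is called asynchronous if, on every finite directed graph, its verdict is unaffected by the speed of the nodes and by the delay or loss of messages. It is lossless-asynchronous if this holds at least when no message is lost. We answer Reiter's question of whether these two properties are decidable. For arbitrary automata, neither is. For quasi-acyclic automata, whose state diagrams have no cycles other than self-loops, both are: asynchrony is EXPTIME-complete, and lossless-asynchrony is EXPSPACE-complete.

## 1 Introduction

A message passing algorithm is normally expected to give the same answer however fast the processors run and however long the messages travel. Checking this expectation is difficult, since it ranges over two infinite domains at once: the networks in which the algorithm may be deployed, and the schedules under which it may be executed. Many theoretical models therefore take independence of the schedule as a promise made by the designer.

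This paper asks whether that promise can be verified for *distributed automata*. Such an automaton is a deterministic finite-state machine, a copy of which runs on each node of a labeled directed graph. In one step, a node looks at the set of states that its incoming neighbors have sent, and updates its own state accordingly. A node accepts if it ever enters an accepting state.

The synchronous version of the model was related to modal logic by Hella et al. [8] and Kuusisto [10]. In [16], Reiter placed a FIFO buffer on each edge and let an adversary decide when nodes and buffers advance. He called an automaton *asynchronous* if the adversary has no influence on acceptance, and *lossless-asynchronous* if this holds against adversaries that let every message be read. For *quasi-acyclic* automata, which never return to a state they have left, he proved that both classes capture the least fixpoint fragment of the backward $\mu$-calculus. His translation into logic relies on the input really belonging to the class. In his thesis [17, §7.1.3], he therefore asked whether one can decide if a given automaton is asynchronous, or if it is lossless-asynchronous.

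Most neighboring results are negative. Kuusisto and Reiter [11] showed that emptiness is undecidable in the synchronous setting, even for quasi-acyclic automata. Principato, Esparza and Czerner [15] obtained undecidability of emptiness for six of the seven classes of asynchronous machines studied in [6]. Gács [7] and Engelberg et al. [5] proved undecidability of forms of schedule independence for cellular automata and best-response dynamics, respectively. On the positive side, Ameloot [1] gave a decision procedure for a restricted class of transducer networks. None of these results settles the question for distributed automata.

We settle it here for both kinds of adversaries. Without any restriction on the automata, the two problems are undecidable. For quasi-acyclic automata they are decidable, and we determine their exact complexity. Although message losses make no difference to expressive power in that case, they matter for verification. The problem is EXPTIME-complete if messages can be lost, and EXPSPACE-complete if they cannot. The reason for the second bound is that a single node, without ever changing its state, can use the contents of its incoming buffers as a rewritable memory of exponential size.

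Our decision procedure takes two techniques from [16]: describing a node by the whole sequence of states it traverses, and duplicating its incoming neighbors. In addition, it has to certify that some complete run *rejects*. On a graph with cycles, locally correct descriptions need not come from any run, because they may make events depend on each other circularly. We exclude such dependencies with a parity condition, in the manner of satisfiability procedures for the $\mu$-calculus [18].

Section 2 contains the definitions, and Section 3 states the main result. The lower bounds are proved in Section 4 and the upper bounds in Section 5.

## 2 Preliminaries

We write $[m]$ for $\{1,\dots,m\}$. The length of a sequence $\sigma$ is $|\sigma|$, and its $i$-th entry is $\sigma(i)$. A *digraph* is a triple $G=(V,E,\lambda)$, where $V$ is a finite nonempty set of nodes, $E\subseteq V\times V$, and $\lambda\colon V\to\Sigma$ assigns labels from a finite alphabet. If $uv\in E$, then $u$ is an *incoming neighbor* of $v$.

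**Definition 1 (Distributed Automaton).** An *automaton* is a tuple $A=(Q,\delta_0,\delta,F)$ consisting of a finite set of states $Q$, functions $\delta_0\colon\Sigma\to Q$ and $\delta\colon Q\times 2^Q\to Q$, and a set $F\subseteq Q$ of accepting states.

The states in the range of $\delta_0$ are *initial*. Only this range matters below, so we describe automata by listing their initial states. A *sink* is a state that cannot be left.

A *trace* is a finite nonempty sequence $\sigma$ of states such that, for each $i<|\sigma|$, we have $\sigma(i)\ne\sigma(i+1)$ and $\delta(\sigma(i),N)=\sigma(i+1)$ for some $N\subseteq Q$. The automaton is *quasi-acyclic* if it has finitely many traces. In that case, all traces respect one linear order on $Q$. Hence, with $n=|Q|$, there are fewer than $2^n$ of them, each of length at most $n$.

A *timing* of $G$ is a sequence $\tau=(\tau_1,\tau_2,\dots)$ of maps $\tau_t\colon V\cup E\to\{0,1\}$. A node or edge is *active* at time $t$ if $\tau_t$ maps it to $1$. We require *fairness*: each node and each edge is active infinitely often. The timing is *lossless* if $v$ is active whenever an edge $uv$ is. An example is the *synchronous* timing, in which everything is always active.

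**Definition 2 (Run).** The *run* of $A$ on $G$ under $\tau$ assigns, at each time $t\geq0$, a trace $h_t(v)$ to each node, called its *history*, and a *pointer* $p_t(uv)\in[\,|h_t(u)|\,]$ to each edge. Initially, $h_0(v)=\delta_0(\lambda(v))$ and $p_0(uv)=1$. If $v$ is active at time $t\ge1$, it *reads* the set
$$N=\{\,h_{t-1}(u)(p_{t-1}(uv)) \mid uv\in E\,\}$$
and computes $\delta(q,N)$, where $q$ is the last state of $h_{t-1}(v)$. The result is appended to its history if it differs from $q$. All other histories are unchanged. The pointers become
$$p_t(uv)=\min\{\,p_{t-1}(uv)+\tau_t(uv),\ |h_t(u)|\,\}.$$

This is the semantics of [16] in different notation: the buffer of $uv$ is the suffix of $u$'s history that starts at the pointer. Note that a pointer can move onto a state produced at the same instant.

A node *accepts* under $\tau$ if its history eventually contains a state of $F$. The automaton is *asynchronous* if there is no digraph in which some node accepts under one timing and not under another. It is *lossless-asynchronous* if no such conflict arises between two lossless timings.

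For example, let a sender go through the states $a,b,c$ regardless of what it reads, and let a listener wait until it reads a set containing $b$, whereupon it accepts. Under a lossless timing, a listener accepts exactly if one of its incoming neighbors is a sender. Under an arbitrary timing, it may miss $b$. This automaton is thus lossless-asynchronous but not asynchronous.

When we construct a timing, we describe only a finite prefix, in which everything not mentioned is inactive. After that prefix, everything is active forever.

An automaton is given as input by its states, its initial and accepting states, and one *guard* for each pair $(q,q')$. The guard is a Boolean formula over the atoms "$s\in N$", for $s\in Q$, that holds exactly if $\delta(q,N)=q'$. In exponential time, one can tabulate $\delta$ and test quasi-acyclicity.

## 3 Main result

**Theorem 3.**

1. *For arbitrary automata, asynchrony and lossless-asynchrony are undecidable. Neither class of automata is recursively enumerable.*
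2. *For quasi-acyclic automata, asynchrony is* EXPTIME-*complete.*
3. *For quasi-acyclic automata, lossless-asynchrony is* EXPSPACE-*complete.*

*Proof.* The first statement is Proposition 4. The two hardness results are Propositions 5 and 6 (in Section 4), and the matching algorithms are given by Proposition 9 (in Section 5). ∎

In particular, the translation of [16] from automata to the $\mu$-calculus can be preceded by a test that its input is valid. It is also worth comparing the theorem with [11]. One cannot decide whether a quasi-acyclic automaton ever accepts under the synchronous timing, yet one can decide whether it always agrees with its synchronous behavior.

Our algorithms depend on the freedom to give a node arbitrarily many incoming neighbors. They do not address the corresponding problems on digraphs of bounded degree.

## 4 Simulating computations using carefully timed runs

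In each of the following reductions, the automaton has a default verdict that it returns under almost any circumstances. The opposite verdict requires the digraph and the timing to jointly encode a solution to a hard problem.

We begin with undecidability. A *tile set* is a finite set of unit squares with colored sides. A *tiling* places a tile on each point of $\mathbb Z^2$ so that adjacent sides have equal colors. It is *periodic* if, for some $k\ge1$, it is invariant under both the horizontal and the vertical translation by $k$. A tile set is *NW-deterministic* if each tile is determined by its north and west colors.

Mazoyer and Rapaport [13] proved that it is undecidable whether an NW-deterministic tile set admits a periodic tiling. The tile sets that do admit one can be enumerated, so those that do not are not recursively enumerable. We combine this with Kari's view of such tile sets as cellular automata [9], and with an observation familiar from lossy counter machines [12]: in a system of bounded capacity, losses must eventually stop.

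**Proposition 4.** *Neither the asynchronous nor the lossless-asynchronous automata are recursively enumerable.*

*Proof.* Given an NW-deterministic tile set $T$, take the states $T\times\{0,1\}$ and a sink $\mathsf{err}$, which is the only accepting state. The states $(s,0)$ are initial. Put
$$\delta\bigl((s,b),\{(s',b)\}\bigr)=(s'',1-b)$$
if $s''$ is a tile that fits to the east of $s$ and to the south of $s'$. All other transitions lead to $\mathsf{err}$. We show that this automaton is asynchronous if $T$ has no periodic tiling, and not even lossless-asynchronous otherwise.

Suppose there is a tiling of period $k$, with rows numbered from north to south. Take a directed cycle with nodes $v_i$ and edges $v_{i-1}v_i$, for $i\in\mathbb Z_k$. Start $v_i$ with the tile in row $i$ and column $-i$. Under the synchronous timing, $v_i$ holds the tile in row $i$ and column $t-i$ at time $t$, so it never accepts. If instead we activate $v_0$ twice without activating any edge, it reads the wrong bit and accepts. Both timings are lossless.

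Conversely, suppose that in some digraph and under some timing, a node $v$ does not accept. It suffices to construct a periodic tiling. By fairness, $\mathsf{err}$ spreads along all edges. So no node from which $v$ is reachable ever enters $\mathsf{err}$. Each of these nodes has an incoming neighbor, because it never reads the empty set. They therefore include a directed cycle, say with nodes $u_i$ and edges $u_{i-1}u_i$, for $i\in\mathbb Z_k$.

Every activation of $u_i$ flips its bit and so extends its history. Let $x_i(j)$ be the tile in the $j$-th state of $u_i$, and let $r_i(j)$ be the pointer of $u_{i-1}u_i$ just before the $j$-th activation of $u_i$. The bits force $r_i(j)\equiv j \pmod 2$. Hence $r_i$ is strictly increasing, and $c_i(j)=r_i(j)-j$ is nonnegative and nondecreasing.

Consider a time at which each $u_i$ has been activated $a_i\geq1$ times. The history of $u_{i-1}$ has length $a_{i-1}+1$, so
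$$a_i+c_i(a_i)\le a_{i-1}+1 .$$
Summing over the cycle gives $\sum_i c_i(a_i)\le k$. Thus $c_i(j)$ eventually takes a constant value $c_i$. For all $i$ and all large $j$, the tile $x_i(j+1)$ then fits to the east of $x_i(j)$ and to the south of $x_{i-1}(j+c_i)$.

By the pigeonhole principle, there are large $j<j'$ such that $x_i(j+d)=x_i(j'+d)$ for all $i$ and all $0\le d\le k+1$. Repeating the block $x_i(j)\dots x_i(j'-1)$ in both directions yields $k$ periodic rows that satisfy the same fitting conditions everywhere. Stack these rows cyclically, each shifted so that its position $j+1$ lies below position $j+c_i$ of the previous one. This gives a tiling that is invariant under a nonzero horizontal translation and under a translation with vertical component $k$. Such a tiling is periodic. ∎

The next two reductions must produce quasi-acyclic automata with polynomially many states. To give a node access to a long string, we use *constants* $b_{i,\beta}$, for $i\in[L]$ and $\beta\in\{0,1\}$. These are initial sinks that cannot be entered from any other state, so a node reads the same constants at every activation. If they are precisely $b_{1,z_1},\dots,b_{L,z_L}$, we say that the node has *parameter* $z=z_1\dots z_L$. Guards can inspect the parameter, and any parameter can be supplied by $L$ additional incoming neighbors.

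**Proposition 5.** *Asynchrony of quasi-acyclic automata is* EXPTIME-*hard.*

*Proof.* Let $\mathrm{Ax}(x)$ and $\mathrm{Rule}(x,y,z)$ be Boolean formulas over $\ell$-bit strings. The *derivable* strings form the least set that contains $x$ whenever $\mathrm{Ax}(x)$ holds, or $\mathrm{Rule}(x,y,z)$ holds for some derivable $y,z$. It is EXPTIME-hard to decide whether a given string $g$ with $\neg\mathrm{Ax}(g)$ is derivable. Indeed, EXPTIME equals alternating polynomial space [3], and we can let strings encode configurations. Then $\mathrm{Ax}$ describes the accepting ones, and $\mathrm{Rule}$ says that $x$ is universal with successors $y,z$, or existential with a successor $y=z$.

Our automaton has constants for $3\ell$ bits and a sink $\mathsf{dead}$. For each role $d\in\{\mathsf{left},\mathsf{right},\mathsf{top}\}$, it has an initial state $(d,0)$ of *stage* $0$, and states $(d,i,\beta)$ of *stage* $i$, where $i\in[\ell]$ and $\beta\in\{0,1\}$. The states of stage $\ell$ are sinks. Those among them with role $\mathsf{top}$ are the accepting states.

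A node with role $d$ that is at stage $i-1<\ell$ and reads $N$ moves to $(d,i,x_i)$ if both of the following hold:

- It has a parameter $(x,y,z)$, with $x=g$ in case $d=\mathsf{top}$.
- Either $\mathrm{Ax}(x)$ holds, or $\mathrm{Rule}(x,y,z)$ holds and the states of $N$ other than constants are exactly $(\mathsf{left},i,y_i)$ and $(\mathsf{right},i,z_i)$.

Otherwise it moves to $\mathsf{dead}$. This automaton is quasi-acyclic and can be built in polynomial time.

We claim that if a node $v$ with parameter $(x,y,z)$ reaches stage $\ell$, then $x$ is derivable. We use induction on time and may assume $\neg\mathrm{Ax}(x)$. At its $\ell$-th activation, $v$ reads $(\mathsf{left},\ell,y_\ell)$ from some neighbor $u$ that reached stage $\ell$ earlier. The history of $u$ is $(\mathsf{left},0)(\mathsf{left},1,x'_1)\dots(\mathsf{left},\ell,x'_\ell)$ for a derivable $x'$. At its $i$-th activation, $v$ read one of these states from $u$, and it can only have been $(\mathsf{left},i,y_i)$. Hence $y=x'$ is derivable. The same holds for $z$, which proves the claim. If $g$ is not derivable, no node ever accepts, and the automaton is asynchronous.

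If $g$ is derivable, turn a derivation tree into a digraph whose edges point toward the root, and supply the appropriate roles and parameters. Process the nodes from the leaves upward. For each one, repeat $\ell$ times: activate the edges from its children, if any, and then activate the node. Under this timing, the root accepts. Under the synchronous timing, it reads states of stage $0$ at its first activation and dies.

So the automaton is asynchronous exactly if $g$ is not derivable. This suffices, as EXPTIME is closed under complement. ∎

Under a lossless timing, a node sees every state of every incoming neighbor. It can then force several neighbors to be read in lockstep, and it can do so arbitrarily often while staying in one state.

**Proposition 6.** *Lossless-asynchrony of quasi-acyclic automata is* EXPSPACE-*hard.*

*Proof.* We are given an alphabet $\Gamma$ containing a blank and a symbol $\mathsf{acc}$, a function $f\colon\Gamma^3\to\Gamma$, a number $\ell$ in unary, and a word of length at most $\ell$. Let $C_0\colon\mathbb Z_{2^\ell}\to\Gamma$ be that word followed by blanks, and let
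$$C_{t+1}(j)=f\bigl(C_t(j-1),C_t(j),C_t(j+1)\bigr).$$
By the usual encoding of Turing machines, it is EXPSPACE-hard to decide whether $\mathsf{acc}$ occurs in some $C_t$. We build an automaton that is lossless-asynchronous exactly if it does not. Apart from constants, there are two kinds of nodes.

A *courier* carries the content of one cell. Its parameter encodes a class $c\in\mathbb Z_3$, an address $j\in\mathbb Z_{2^\ell}$, a symbol $a\in\Gamma$ and an offset $d\in\{-1,0,1\}$. Let $j_1\dots j_\ell$ and $k_1\dots k_\ell$ be the bits of $j$ and of $k=j-d$. Starting from the initial state $\mathsf{idle}$, the courier goes through the following states, one per activation:
$$
\begin{aligned}
&\mathsf{idle},\ \mathsf{put}(c,a,1,j_1),\ \dots,\ \mathsf{put}(c,a,\ell,j_\ell),\ \mathsf{stored}(c),\\
&\mathsf{get}(c,a,d,1,k_1),\ \dots,\ \mathsf{get}(c,a,d,\ell,k_\ell),\ \mathsf{done}.
\end{aligned}
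$$
A courier may also start in the initial state $\mathsf{preset}$. From there it moves to its first $\mathsf{get}$ state, provided that $c=0$ and $a=C_0(j)$. In all other situations, a courier keeps its state. The states $\mathsf{put}(c,\dots)$, $\mathsf{stored}(c)$ and $\mathsf{get}(c,\dots)$ have *class* $c$, the state $\mathsf{preset}$ has class $0$, and $\mathsf{idle}$ and $\mathsf{done}$ have no class.

A set of states is *legal* if it satisfies the following conditions:

1. It contains only courier states.
2. At most two classes occur in it.
3. It contains no $\mathsf{put}$ or $\mathsf{get}$ state, or exactly four, of the form
$$\mathsf{get}(c,a_d,d,i,\beta)\ \text{ for } d\in\{-1,0,1\}\quad\text{and}\quad \mathsf{put}\bigl(c+1,f(a_{-1},a_0,a_1),i,\beta\bigr).$$

An *observer* starts in the state $\mathsf{watch}$. If it reads an illegal set, it moves to a nonaccepting sink. If it reads a legal set containing a $\mathsf{get}$ state with symbol $\mathsf{acc}$, it moves to a sink that is the only accepting state. Otherwise it stays in $\mathsf{watch}$. The automaton is quasi-acyclic, and its guards have polynomial size.

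Suppose first that $\mathsf{acc}$ occurs in $C_T$. Take one observer. For each $t\in\{0,\dots,T+1\}$, address $j$ and offset $d$, give it an incoming courier $u_{t,j,d}$ with parameter $(t\bmod 3,\,j,\,C_t(j),\,d)$. This courier starts in $\mathsf{preset}$ if $t=0$, and in $\mathsf{idle}$ otherwise.

Run all couriers to the end while the observer and its edges are inactive. Then, for $t=0,\dots,T$ and for each address $k$ in turn, activate the observer $\ell+1$ times, each time together with the six edges from $u_{t,k+d,d}$ and $u_{t+1,k,d}$, where $d\in\{-1,0,1\}$. The first three pointers pass through the $\mathsf{get}$ states to $\mathsf{done}$. Meanwhile, the other three pass through identical $\mathsf{put}$ states to $\mathsf{stored}$. All sets read are legal, so the observer accepts. If instead we advance only the edge of one preset courier, the observer next reads an illegal set and never accepts. Both timings are lossless, so the automaton is not lossless-asynchronous.

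Conversely, suppose that in some digraph an observer accepts under a lossless timing. We show that $\mathsf{acc}$ occurs in some $C_t$. Call the observer's activations, up to its acceptance, *steps*, and say that a neighbor *shows* the state read from it. All sets read at these steps are legal. By losslessness, every incoming neighbor shows its initial state at the first step and advances by at most one position per step. In particular, all of them are couriers. A courier is *live* at a step if it shows a state that has a class.

We first assign a *round* in $\mathbb N$ to each courier that is ever live, so that:

- its round is congruent to its class modulo $3$;
- its round is $0$ exactly if it started in $\mathsf{preset}$;
- the rounds of couriers that are live at the same step differ by at most $1$.

At the first step, the live couriers are the preset ones, and they receive round $0$. Suppose that some couriers become live at a later step. They show a $\mathsf{put}$ state, say of class $c+1$. By condition 3, another courier shows a $\mathsf{get}$ state of class $c$. That courier was already live at the preceding step, so it has a round $t$. We give the new couriers round $t+1$. Every other live courier was also live at the preceding step, so its round is $t-1$, $t$ or $t+1$. The first value is excluded by condition 2. This maintains the three requirements.

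Next we prove the following by induction on $t$:

> $(\ast)$ If a courier $u$ of round $t$, with address $j$ and symbol $a$, ever shows a $\mathsf{get}$ state, then $a=C_t(j)$.

For $t=0$, this is checked when $u$ leaves $\mathsf{preset}$. For $t\geq1$, consider a step at which $u$ shows its last $\mathsf{put}$ state. By condition 3, there are couriers $u_d$, with offsets $d\in\{-1,0,1\}$ and symbols $a_d$, that show their last $\mathsf{get}$ states at this step, and $a=f(a_{-1},a_0,a_1)$. Their rounds are congruent to $t-1$ and within $1$ of $t$, hence equal to $t-1$.

Fix $d$. Take the longest interval of steps ending here in which $u$ shows $\mathsf{put}$ states and $u_d$ shows $\mathsf{get}$ states. Throughout this interval, both show the same index $i$ and the same bit $\beta$. At its first step, one of them has just entered its phase, so the index is $1$. No index is skipped, so all $\ell$ bits are compared. It follows that $u_d$ has address $j+d$. By induction, $a_d=C_{t-1}(j+d)$, and therefore $a=C_t(j)$.

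Applying $(\ast)$ at the accepting step shows that $\mathsf{acc}$ occurs in some $C_t$. Hence, if $\mathsf{acc}$ never occurs, no node accepts under any lossless timing, and the automaton is lossless-asynchronous. ∎

## 5 Finding conflicting runs using parity games

We now prove the upper bounds. The argument has three parts. We describe runs by local data subject to one global condition (Lemma 7), we show how to test the local data (Lemma 8), and we search for a digraph by solving a game (Proposition 9).

Throughout this section, $A$ is a quasi-acyclic automaton with $n$ states. We treat both problems together: in *lossy mode* all timings are admitted, and in *lossless mode* only the lossless ones. In any run, the history of each node eventually stops growing. We call its limit the *final history* of the node.

A *script* for a trace $\sigma$ is a nonempty sequence $N_1\dots N_m$ of subsets of $Q$ with the following property. If $q_0=\sigma(1)$ and $q_j=\delta(q_{j-1},N_j)$, then removing repetitions from $q_0\dots q_m$ yields $\sigma$, and $\delta(q_m,N_m)=q_m$. We write $s(i)$ for the least $j$ such that $q_j=\sigma(i)$.

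A *reading* of a trace $\pi$ along this script is a nondecreasing map $r\colon[m]\to[\,|\pi|\,]$ such that $r(m)=|\pi|$ and $\pi(r(j))\in N_j$ for all $j$. In lossless mode, $r$ must also be surjective. We set $r(0)=1$ and $r(m+1)=r(m)$. A family of readings $r_e$ of traces $\pi_e$ *fills* the script if each $N_j$ is exactly the set of all states $\pi_e(r_e(j))$.

The *profile* of a reading records what each state change has to wait for. It is the subset of $[n]\times\{<,\le\}\times[n]$ that contains, for $2\le i\le|\sigma|$,

- the triple $\bigl(r(s(i)),<,i\bigr)$, and
- in lossless mode, also the triple $\bigl(r(s(i)+1),\le,i\bigr)$.

The second triple is needed because, under a lossless timing, the pointer used at one activation must have been advanced during the previous one.

A *plan* on a digraph $G$ gives each node $v$ a trace $\sigma_v$ starting with $\delta_0(\lambda(v))$, and a script for $\sigma_v$. It gives each edge $uv$ a reading $r_{uv}$ of $\sigma_u$ along the script of $v$. The readings of the incoming edges of each node must fill its script.

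The *event graph* of a plan has the vertices $(v,i)$, for $i\in[\,|\sigma_v|\,]$, and a *strict* arc from $(v,i)$ to $(v,i+1)$ whenever both exist. Moreover, each triple $(k,<,i)$ or $(k,\le,i)$ in the profile of $r_{uv}$ contributes a *strict* or *weak* arc, respectively, from $(u,k)$ to $(v,i)$. The plan is *causal* if no directed cycle contains a strict arc. Cycles of weak arcs are permitted, since they describe simultaneous events.

**Lemma 7.** *A family $(\sigma_v)_{v\in V}$ consists of the final histories of a run on $G$ under an admitted timing if and only if it consists of the traces of a causal plan on $G$.*

*Proof.* Consider a run. By fairness, there is a time at which all histories are final and all pointers have reached their last positions. Let the script of $v$ list the sets that $v$ reads, up to and including its first activation after that time. Let $r_{uv}(j)$ be the pointer of $uv$ just before the $j$-th activation of $v$. Under a lossless timing, the pointer moves only at activations of $v$, and by at most one position. So in that case $r_{uv}$ is surjective, and $r_{uv}(j+1)$ is the pointer just after the $j$-th activation.

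This defines a plan. Assign to each event $(v,i)$ the time at which $v$ enters $\sigma_v(i)$. By Definition 2, these times increase along strict arcs and do not decrease along weak ones. The plan is therefore causal.

Conversely, consider a causal plan. Write $m_v$ and $s_v$ for the length and the function $s$ of the script of $v$. Let $T(v,i)$ be the largest number of strict arcs on a path ending in $(v,i)$. This number is finite, and $T(v,1)=0$. To handle the end of each script, put $s_v(|\sigma_v|+1)=m_v+1$, and let $T(v,|\sigma_v|+1)$ exceed the values of all events. Choose $K$ larger than every $m_v$. Set $t(v,0)=0$ and
$$t(v,j)=K\cdot T(v,i)-\bigl(s_v(i)-j\bigr)\qquad\text{for } s_v(i-1)<j\le s_v(i).$$
For every node $v$, every $j\in[m_v]$ and every edge $uv$, we then have
$$
\begin{aligned}
t(v,j-1)&<t(v,j), &&\text{(a)}\\
t\bigl(u,s_u(r_{uv}(j))\bigr)&<t(v,j), &&\text{(b)}\\
t\bigl(u,s_u(r_{uv}(j+1))\bigr)&\le t(v,j)\quad\text{in lossless mode.} &&\text{(c)}
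\end{aligned}
$$
To see this, note that $t(v,j)>K\cdot(T(v,i)-1)$, which gives (a). Every event $(u,k)$ with $k\le r_{uv}(s_v(i))$ satisfies $T(u,k)<T(v,i)$. This gives (b), and also (c) when $j<s_v(i)$. When $j=s_v(i)$, the weak arc gives (c).

In lossless mode, we activate $v$ at time $t(v,j)$, together with those edges $uv$ for which $r_{uv}(j+1)>r_{uv}(j)$. In lossy mode, we activate $v$ at time $n\cdot t(v,j)$, and we activate $uv$ during the $r_{uv}(j)-r_{uv}(j-1)<n$ instants immediately before.

We show by induction on time that at the $j$-th activation of $v$, each pointer is read at position $r_{uv}(j)$, so that $v$ reads the $j$-th set of its script. The only thing to check is that each activated pointer actually moves, that is, that its target position exists. This is guaranteed by (c) in lossless mode and by (b) in lossy mode.

Once all scripts are completed, every pointer is at the end of its trace. Since $\delta(q_m,N_m)=q_m$ in each script, nothing changes afterwards. ∎

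We are looking for two runs on the same digraph, so from now on we handle two plans at once. A *pair* $(\sigma^1,\sigma^2)$ consists of two traces that start with the same initial state. A *link* $(\pi^1,\pi^2,D^1,D^2)$ consists of a pair and two subsets of $[n]\times\{<,\le\}\times[n]$. There are $2^{O(n^2)}$ links.

A set $S$ of links *supports* the pair $(\sigma^1,\sigma^2)$ if the following holds for both $c\in\{1,2\}$. There is a script for $\sigma^c$, filled by a finite family of readings, such that the combinations of trace and profile occurring in this family are exactly the $(\pi^c,D^c)$ that occur in $S$. The family may contain many readings with the same trace and profile. These will be realized by duplicating a neighbor.

**Lemma 8.** *Given a pair and a set $Y$ of links, one can decide whether some $S\subseteq Y$ supports the pair. Once $\delta$ is tabulated, this takes time $2^{n^{O(1)}}$ in lossy mode, and space $2^{n^{O(1)}}$ in lossless mode.*

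*Proof.* In lossy mode, we may delete from a script every step that does not change the state, except for the last step, and restrict the readings accordingly. This preserves the trace, the profiles and the property of being filled. So it suffices to try all scripts of length at most $n$ for $\sigma^1$ and $\sigma^2$.

For each choice of two scripts, let $S$ consist of all links in $Y$ such that, for both $c$, some reading of $\pi^c$ along the $c$-th script has profile $D^c$. Test whether the families of all these readings fill the two scripts. This is correct because adding readings to a family that fills a script yields another such family.

In lossless mode, we go through all $S\subseteq Y$ and treat each $c$ separately. Put $\sigma=\sigma^c$, and let $R$ be the set of all $(\pi^c,D^c)$ occurring in $S$. We first check that the last components of all triples in these sets $D^c$ lie in $\{2,\dots,|\sigma|\}$. We then guess a script step by step. As is usual for populations of identical agents (see, e.g., [2]), we record only which positions are occupied.

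A *token* is a triple $(\pi,D,k)$ with $(\pi,D)\in R$ and $k\in[\,|\pi|\,]$. We start with $q_0=\sigma(1)$ and the set $P_1$ of all tokens with $k=1$. Step $j$ proceeds as follows.

1. Compute $N_j=\{\pi(k)\mid(\pi,D,k)\in P_j\}$ and $q_j=\delta(q_{j-1},N_j)$. Check that $q_j$ equals $q_{j-1}$ or follows it in $\sigma$.
2. Guess a set of tokens $P_{j+1}$ and a relation between $P_j$ and $P_{j+1}$ in which every element of either set has a partner. A token $(\pi,D,k)\in P_j$ may only be related to tokens $(\pi,D,k')$ with $k'\in\{k,k+1\}$.
3. If $q_j=\sigma(i)\neq q_{j-1}$, check for all related tokens that the triples of $D$ with last component $i$ are exactly $(k,<,i)$ and $(k',\le,i)$.

We may accept after step $m$ if $q_m$ is the last state of $\sigma$, if $\delta(q_m,N_m)=q_m$, and if all tokens in $P_m$ satisfy $k=|\pi|$.

A suitable script and family of readings give an accepting computation: let the tokens follow the readings. Conversely, in an accepting computation, each path from $P_1$ to $P_{m+1}$ through the guessed relations is a surjective reading of its trace $\pi$ with profile $D$. Every token of every $P_j$ lies on such a path. So these readings fill the script $N_1\dots N_m$ and realize all of $R$.

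The procedure stores only one step at a time, which takes space $2^{O(n^2)}$. Savitch's theorem makes it deterministic. ∎

It remains to assemble local solutions into a finite digraph on which both plans are causal. We use two standard results.

- A nondeterministic Büchi automaton with $k$ states can be converted into a deterministic parity automaton with $2^{O(k\log k)}$ states and $O(k)$ priorities. The conversion takes time polynomial in that bound and in the size of the alphabet [14].
- In a finite parity game, the winner has a positional winning strategy. A player's winning region is given by a fixpoint expression over her controllable predecessor operator, with one nested fixpoint per priority [4].

**Proposition 9.** *For quasi-acyclic automata, asynchrony is in* EXPTIME *and lossless-asynchrony is in* EXPSPACE.

*Proof.* Consider infinite words $(D^1_t,D^2_t)_{t\ge0}$, where each $D^c_t$ is a subset of $[n]\times\{<,\le\}\times[n]$. Call such a word *acausal* if there are $c\in\{1,2\}$, a position $t_0$, and numbers $k_t\in[n]$ for $t\ge t_0$, such that:

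- for every $t\ge t_0$, the set $D^c_t$ contains a triple $(k_{t+1},\lhd_t,i_t)$ with $i_t\le k_t$;
- for infinitely many $t$, the symbol $\lhd_t$ is $<$, or $i_t<k_t$.

A Büchi automaton with $O(n)$ states recognizes these words by guessing $c$ and the numbers $k_t$. Hence the words that are not acausal are recognized by a deterministic parity automaton $\mathcal P$ with $2^{O(n\log n)}$ states and $O(n)$ priorities.

We define a game between two players, Builder and Challenger. A *position* $(\sigma^1,\sigma^2,p)$ consists of a pair and a state of $\mathcal P$, and has the priority of $p$. Builder chooses a set $S$ of links that supports the pair. Challenger chooses a link $(\pi^1,\pi^2,D^1,D^2)\in S$. The play continues at $(\pi^1,\pi^2,p')$, where $p'$ is the successor of $p$ under the letter $(D^1,D^2)$. A player who cannot move loses, and Builder wins an infinite play if the resulting run of $\mathcal P$ is accepting.

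Call a position *conflicting* if $p$ is the initial state of $\mathcal P$ and exactly one of $\sigma^1,\sigma^2$ contains an accepting state. We claim:

> $(\dagger)$ Some node of some digraph accepts under one admitted timing and not under another if and only if Builder wins from a conflicting position.

Suppose there are two such timings. Lemma 7 turns them into two causal plans on the same digraph. Builder keeps track of a node whose traces in the two plans form the current pair, starting with the node on which the runs disagree. She plays the set of links given by its incoming edges, and then moves to an incoming neighbor that gave rise to Challenger's link. She can always do so.

An infinite play follows a backward path $w_0,w_1,\dots$ in the digraph. If its word were acausal, then for each $t>t_0$ the event graph of plan $c$ would contain a path from $(w_{t+1},k_{t+1})$ through $(w_t,i_t)$ to $(w_t,k_t)$. Infinitely many of these paths would contain a strict arc. As the event graph is finite, some strict arc would lie on a cycle, contradicting causality. So Builder wins.

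Conversely, fix a positional strategy with which Builder wins from a conflicting position. Let $X$ be the set of positions reachable under it. For $x\in X$, let $S_x$ be her choice, and fix two scripts and two families of readings witnessing that $S_x$ is a support. List all triples consisting of a link in $S_x$, a reading from the first family that matches its first trace and profile, and a reading from the second family that matches its second trace and profile. Every reading of either family occurs in this list. Let $K\geq1$ bound the lengths of all these lists.

We build a digraph on $X\times[K]$. Each copy of $x$ receives the two traces of $x$, the two scripts, and a label that yields the common initial state of the traces. For the $e$-th triple in the list of $x$, let $x'$ be the position reached through its link. We make $(x',e)$ an incoming neighbor of every copy of $x$, and equip the edge with the two readings of the triple. Distinct triples give distinct neighbors. We thus obtain two plans on one digraph.

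Assume that the event graph of plan $c$ has a cycle containing a strict arc. The arcs from $(v,i)$ to $(v,i+1)$ alone form no cycle, so this cycle follows a nonempty closed walk in the digraph. Challenger can steer the play to a position on that walk and then traverse the walk backward forever. At each visit to a node, let $i_t$ be the index at which the cycle enters the node, and let $k_t$ be the index at which it leaves. These numbers show that the word of the play is acausal, although Builder follows a winning strategy. This is a contradiction, so both plans are causal. By Lemma 7, they are realized by two admitted timings, which disagree at the copies of the conflicting position. This proves $(\dagger)$.

Finally, we compute Builder's winning region. There are $M=2^{O(n\log n)}$ positions and $d=O(n)$ priorities. Builder may have doubly exponentially many moves, but we never list them. For a set $Z$ of positions, the controllable predecessor operator asks at which positions she can choose a support all of whose links lead into $Z$. At each position, this is one instance of the problem in Lemma 8.

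Plain iteration of the $d$ nested fixpoints uses $(M+1)^{O(d)}=2^{n^{O(1)}}$ evaluations of this operator, and stores $O(d)$ sets of positions at a time. By Lemma 8, the whole computation takes exponential time in lossy mode and exponential space in lossless mode. ∎

We close with a remark on the input format. If $\delta$ is given by its full table, which has $n\cdot2^n$ entries, the algorithm for asynchrony runs in quasi-polynomial time. Lossless-asynchrony, however, is then still PSPACE-hard. Indeed, for fixed $\Gamma$, the automaton of Proposition 6 has $O(\ell)$ states. Its table therefore has size polynomial in the tape length $2^\ell$, and the table can encode an arbitrary initial configuration $C_0$. The gap between the two problems is thus not caused by the succinctness of guards.
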